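# Relative symplectic packings of the Clifford torus by several balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buhovsky showed that the Biran–Cornea bound for one ball centred on the Clifford torus in $\mathbb{CP}^2$ is sharp. We solve the relative packing problem for up to five balls of arbitrary sizes, for any number of balls of capacity less than $1/3$, and for $k$ equal balls whenever $k\ne6,8$. In particular, there is no three-ball obstruction, but there is a new four-ball obstruction. We also construct full relative packings in every dimension.

## 1. Introduction

Put $d^cu=-\frac1{4\pi}du\circ J$, so that $d^c\log|f|^2=\frac1{2\pi}d\arg f$ for holomorphic $f$. The ball of capacity $a$ is $B^{2n}(a)=\{|z|^2<a\}\subset\mathbb C^n$ with the form $dd^c|z|^2$. Give $\mathbb{CP}^n$ the Fubini–Study form in which a line has area $1$. Then $a$ is the number $r^2$ of [Bu]. The Clifford torus is $T^n=\{|z_0|=\dots=|z_n|\}$, and we write $T=T^2$.

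Let $L\subset M^{2n}$ be Lagrangian. We say that $(a_1,\dots,a_k)$ **packs** $(M,L)$ if, for some $a_i'>a_i$, there are symplectic embeddings $\iota_i:B^{2n}(a_i')\to M$ with disjoint images and $\iota_i^{-1}(L)=B^{2n}(a_i')\cap\mathbb R^n$.

### Previous results

One ball packs $(\mathbb{CP}^n,T^n)$ exactly when $a<2/(n+1)$. The obstruction is due to Biran and Cornea [BC1], and the construction to Buhovsky [Bu].

For three balls in $(\mathbb{CP}^2,T)$, Biran and Cornea found a bound that is conditional on the existence of certain holomorphic discs. Buhovsky [Bu, §1] lists the existence of these discs and the sharpness of the bound as open problems. I know of no later solution.

Ordinary packings of $\mathbb{CP}^2$ were determined by Gromov [Gr], McDuff–Polterovich [MP] and Biran [Bi1]. Rieser [Ri] showed that the relative packing numbers of $(\mathbb{CP}^2,\mathbb{RP}^2)$ equal the ordinary ones. His method needs an anti-symplectic involution with fixed set $L$ and, as he notes, does not cover the Clifford torus.

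### New results

**Theorem A.** Let $k\le5$ and $a_1\ge\dots\ge a_k>0$, and put $a_i=0$ for $i>k$. Then $(a_1,\dots,a_k)$ packs $(\mathbb{CP}^2,T)$ if and only if
$$a_1<\tfrac23,\qquad a_1+a_2<1,\qquad a_1+a_3+a_4<\tfrac43,\qquad a_1+\dots+a_5<2 .$$

The case $k=1$ is Buhovsky's theorem. For $k=3$ the last two conditions are redundant, so three balls of any capacity less than $1/2$ pack. A holomorphic disc of Maslov index $4$ through the three centres would force $a_1+a_2+a_3\le4/3$. Thus this three-ball bound is false, and such discs need not exist. (Cho [Ch] studied three-point disc counts for the standard complex structure.)

**Theorem B.** Let $k$ be arbitrary and $0<a_i<1/3$ for all $i$. Then $(a_1,\dots,a_k)$ packs $(\mathbb{CP}^2,T)$ if and only if $\sum a_i^2<1$.

**Theorem C.** If $8/21>a_1\ge\dots\ge a_7>0$ and $2a_1+a_2+\dots+a_7<3$, then $(a_1,\dots,a_7)$ packs $(\mathbb{CP}^2,T)$.

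**Theorem D.** For every $n\ge2$ and $a<1/(n+1)$, the pair $(\mathbb{CP}^n,T^n)$ is packed by $(n+1)^n$ balls of capacity $a$. As $a\to1/(n+1)$, these balls fill the whole volume.

Theorems A–C, together with the known ordinary bounds, give the supremal capacity of $k$ equal balls in $\mathbb{CP}^2$:

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | $\ge9$ |
|---|---|---|---|---|---|---|---|---|---|
| ordinary | $1$ | $\frac12$ | $\frac12$ | $\frac12$ | $\frac25$ | $\frac25$ | $\frac38$ | $\frac6{17}$ | $k^{-1/2}$ |
| relative to $T$ | $\frac23$ | $\frac12$ | $\frac12$ | $\frac49$ | $\frac25$ | in $[\frac8{21},\frac25]$ | $\frac38$ | in $[\frac13,\frac6{17}]$ | $k^{-1/2}$ |

I do not determine the exact values for $k=6$ and $k=8$.

**Conventions for the proofs.** From now on we rescale so that a line in $\mathbb{CP}^n$ has area $n+1$. In $\mathbb{CP}^2$, all capacities are thus multiplied by $3$. A form *vanishes on* a submanifold if its pull-back to it is zero.

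## 2. Taming forms on a blow-up

The first lemma is a version, for taming forms, of the gluing of Kähler potentials used in [DP]. We glue primitives instead of potentials, which lets us keep a submanifold Lagrangian.

**Lemma 1.** Let $(X,J)$ be a closed almost complex manifold. Let $\psi:X\to[-\infty,\infty)$ be continuous, and smooth outside $Z=\psi^{-1}(-\infty)$. Let $\Theta$ be a closed 2-form and $\beta_0,\beta_1$ smooth 1-forms on $X$. Suppose that

- $\Omega_0=\Theta+d\beta_0$ tames $J$ near $Z$;
- $\Omega_1=\Theta+d(d^c\psi+\beta_1)$ extends to a form taming $J$ on all of $X$.

Then there is a smooth 1-form $\sigma$ such that $\Theta+d\sigma$ tames $J$. It equals $\beta_0$ near $Z$, and elsewhere it is pointwise a convex combination of $\beta_0$ and $d^c\psi+\beta_1$.

*Proof.* Fix a metric. Choose $t_0$ and $c>0$ such that $\Omega_j(v,Jv)\ge c|v|^2$ on $\{\psi\le t_0\}$ for $j=0,1$. Let $\kappa$ be a smooth function that is $0$ near $-\infty$ and $1$ on $[t_0,\infty)$, with $0\le\kappa'\le\varepsilon$. Put
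$$\sigma=(1-\kappa(\psi))\beta_0+\kappa(\psi)(d^c\psi+\beta_1).$$
Then
$$\Theta+d\sigma=(1-\kappa)\Omega_0+\kappa\Omega_1+\kappa'\,d\psi\wedge(d^c\psi+\beta_1-\beta_0).$$
Let $s=(d\psi(v)^2+d\psi(Jv)^2)^{1/2}$. On $(v,Jv)$, the last term is at least
$$\kappa'\big(s^2/4\pi-Cs|v|\big)\ge-\pi C^2\varepsilon|v|^2,$$
where $C$ is independent of $\varepsilon$. Choose $\varepsilon$ with $\pi C^2\varepsilon<c$. ∎

Let $(M^4,\omega)$ be closed, $L\subset M$ a closed Lagrangian, and $J$ tamed by $\omega$. Suppose that $p_1,\dots,p_k\in L$ are the centres of disjoint $J$-holomorphic charts $z$ in which $L=\mathbb R^2$. Let $X$ be the complex blow-up at these points, $E_i$ the exceptional curves, and $\tilde L$ the closure of $L\setminus\{p_i\}$ in $X$. The surface $\tilde L$ is smooth and meets each $E_i$ in an equator.

Let $\phi_i$ be $\log|z|^2$ multiplied by a radial cut-off equal to $1$ near $p_i$. Then $d^c\phi_i$ vanishes on $L$. The form $\eta_i=dd^c\phi_i$ extends smoothly to $X$, with $\int_{E_i}\eta_i=1$. Put
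$$\Theta_a=\omega+\sum a_i\eta_i .$$
This form vanishes on $\tilde L$. For small $\delta>0$, the form $\Theta_\delta=\omega+\delta\sum\eta_i$ tames $J$ on $X$.

Call a positive vector $a$ **tame** if $\Theta_a+d\sigma$ tames $J$ for some 1-form $\sigma$ vanishing on $\tilde L$. This is an open condition on $a$. The next lemma is a relative blow-down, in the spirit of [MP, Ri].

**Lemma 2.** If $a$ is tame, there is a $J$-taming form $\omega'=\omega+d\sigma'$ on $M$ such that

- $\sigma'$ vanishes on $L$;
- a radial map identifies a coordinate ball $(U_i,\omega')$ about $p_i$ with a standard ball of capacity greater than $a_i$.

Consequently $a$ packs $(M,\omega,L)$.

*Proof.* For small $\varepsilon>0$ the form $\Theta_a+\varepsilon\sum\eta_i+d\sigma$ still tames $J$. The radial Poincaré lemma and a cut-off give a 1-form $\nu$ on $M$, vanishing on $L$, with $\omega+d\nu=dd^c|z|^2$ near each $p_i$.

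Apply Lemma 1 with $\Theta=\Theta_a$, $\beta_0=\nu$, $\beta_1=\sigma$ and $\psi=\varepsilon\sum\phi_i$. We get $\sigma_1$, vanishing on $\tilde L$ and equal to $\nu$ near the $E_i$, such that
$$\omega+d\Big(\sigma_1+\sum a_id^c\phi_i\Big)$$
tames $J$ on $M\setminus\{p_i\}$. Near $p_i$ this form is $d\big((a_i+e^t)\,d^ct\big)$, where $t=\log|z|^2$.

Fix a very negative $t_0$. Choose $h$ with $h'>0$, with $h=a_i+e^t$ for $t\ge t_0$, and with $h=e^t$ near $-\infty$. On $U_i=\{t<t_0\}$, replace the primitive $\nu+a_id^ct$ by $\nu+(h-e^t)d^ct$. This defines a smooth $\sigma'$ vanishing on $L$. On $U_i$ we have $\omega'=d(h\,d^ct)$, which is Kähler. The map $z\mapsto\sqrt h\,z/|z|$ identifies it with $B^4(a_i+e^{t_0})$.

The forms $\omega+s\,d\sigma'$, $0\le s\le1$, tame $J$ and vanish on $L$. Their Moser vector field is tangent to $L$ because $\sigma'$ vanishes on $L$. Its flow gives the packing. ∎

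## 3. Packings from plane curves

Let $M=\mathbb{CP}^2$, with coordinates $[x:y:z]$. In the chart $z=1$, the torus $T$ is the fixed set of the antiholomorphic involution $\tau(x,y)=(1/\bar x,1/\bar y)$ of $(\mathbb C^*)^2$. At points of $T$ we use logarithmic charts, in which $\tau$ is complex conjugation. The involution lifts to the blow-up of $(\mathbb C^*)^2$.

Let $D=\sum c_j\operatorname{div}f_j$, where the $f_j$ are homogeneous polynomials, $c_j>0$ and $\sum c_j\deg f_j=3$. Put
$$\psi_D=\sum c_j\log|f_j|^2-3\log(|x|^2+|y|^2+|z|^2).$$
Then $dd^c\psi_D=-\omega$ off $D$.

Let $L$ be Hamiltonian isotopic to $T$ and equal to $T$ near $L\cap D$, and let $p_i\in L\cap D$. Call $D$ **balanced** if there is $h\in C^\infty(\tilde L)$ with $d^c\psi_D=dh$ on $L\setminus D$. Convex combinations of balanced divisors are balanced.

Let $\Gamma\subset X$ be the reduced total transform of $D$. A **piece** is a connected component of $\Gamma'\setminus\tilde L$, where $\Gamma'$ is an irreducible component of $\Gamma$.

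**Proposition 3.** Suppose that

1. $D$ is balanced;
2. each irreducible component of $\Gamma$ is a smooth rational curve that either misses $\tilde L$, or meets $\tilde L$ in one circle and is $\tau$-invariant near it;
3. $0<a_i<\operatorname{mult}_{p_i}D$ for all $i$;
4. $\Theta_a$ has positive integral over every piece.

Then $a$ packs $(\mathbb{CP}^2,L)$.

*Proof.* Steps 1–3 construct $\beta_0$, vanishing on $\tilde L$, such that $\Theta_a+d\beta_0$ tames $J$ near $\Gamma$. Each step adds the differential of a 1-form vanishing on $\tilde L$. By Stokes' theorem, this does not change the integrals over pieces.

*Step 1.* Let $N$ be the finite set of singular points of $\Gamma$. Use the Poincaré lemma, as in Lemma 2, to make the form Kähler near $N$. Call the result $\Omega$.

*Step 2.* Let $\Gamma'\cong S^2$ be a component. By hypothesis 4, it has an area form $v$ that equals $\Omega$ near $N$ and has the same integral as $\Omega$ over each piece. Write $v-\Omega|_{\Gamma'}=d\beta$.

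The form $\beta$ is closed near $N$. If $\Gamma'$ meets $\tilde L$, then $\beta$ has integral zero on the circle $\Gamma'\cap\tilde L$. After subtracting an exact form, we may therefore assume that $\beta$ is zero near $N$ and vanishes on this circle.

Along the circle, the pair $(\Gamma',\tilde L)$ is locally $(\mathbb C\times0,\mathbb R^2)$. Using local projections and a partition of unity, extend $\beta$ to $X$ so that it vanishes on $\tilde L$ and is zero near the other components. Add $d\beta$ to $\Omega$, and do this for every component. Now $\Omega$ is positive on the tangent lines of $\Gamma$ and is Kähler near $N$.

*Step 3.* Let $\rho=\|s\|^2$, where $s$ is a holomorphic section defining $\Gamma$. Near $\Gamma\cap\tilde L$ the curve $\Gamma$ is $\tau$-invariant, so $(\rho\circ\tau)/\rho$ is smooth and positive there. We can thus choose the Hermitian metric so that $\rho$ is $\tau$-invariant there. Then $d^c\rho$ vanishes on $\tilde L$ near $\Gamma$.

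At points of $\Gamma$ we have $dd^c\rho(v,Jv)\ge0$. Equality holds only if $v$ is tangent to $\Gamma$ or is based at a point of $N$. By compactness, $\Omega+\Lambda\,dd^c\rho$ tames $J$ along $\Gamma$ for large $\Lambda$, and hence near $\Gamma$. Cutting off $\Lambda\,d^c\rho$ outside a small neighbourhood of $\Gamma$ completes the construction of $\beta_0$.

*Step 4.* Extend the function $h$ of hypothesis 1 smoothly to $X$. Put
$$\psi=(1-\varepsilon)\psi_D-\sum(a_i-\varepsilon\delta)\phi_i,\qquad \beta_1=-(1-\varepsilon)\,dh .$$
By hypothesis 3, for small $\varepsilon>0$ the function $\psi$ tends to $-\infty$ exactly along $\Gamma$. Off $\Gamma$, the form $d^c\psi+\beta_1$ vanishes on $\tilde L$, and
$$\Theta_a+d(d^c\psi+\beta_1)=\varepsilon\Theta_\delta .$$
By Lemma 1, $a$ is tame. Now apply Lemma 2. ∎

### Checking that a divisor is balanced

Let $D=\frac1m\operatorname{div}f$ with $\deg f=3m$, and put $g=f/(xyz)^m$. In the chart $z=1$, the form $3d^c\log(1+|x|^2+|y|^2)$ pulls back to $\frac1{2\pi}d\arg(xy)$ on $T$. Hence
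$$d^c\psi_D=\tfrac1{2\pi m}\,d\arg g\quad\text{on }T\setminus D. \tag{1}$$
We use three consequences.

**(a)** If $g|_T$ is a constant multiple of a real function, then $D$ is balanced for $L=T$, with $h=0$.

**(b)** Suppose that the proper transform of $D$ misses $\tilde L$. In a blow-up chart $(s,t)\mapsto(s,st)$ we have $g=s^\mu\tilde g$, with $\tilde g\ne0$ at real points. So $d^c\psi_D$ extends to a smooth closed form on $\tilde L$. Loops in $L\setminus\{p_i\}$ span $H_1(\tilde L;\mathbb R)$. Thus $D$ is balanced if the periods over these loops vanish.

**(c)** Suppose that $g$ has finitely many zeros on $T$, and is invariant under the cyclic permutation of $x,y,z$ and under translation by a finite subgroup $G\subset T$. Suppose also that its winding number around each zero outside $G$ is $0$. Then all periods of (1) vanish.

To see (c), note that the winding numbers at the points of $G$ are equal and sum to zero, so they vanish. The class of (1) therefore comes from $H^1(T;\mathbb R)$. It is fixed by the cyclic permutation, which has no nonzero fixed vector there.

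## 4. Proof of Theorem A

After rescaling, the conditions read
$$a_1<2,\qquad a_1+a_2<3,\qquad a_1+a_3+a_4<4,\qquad a_1+\dots+a_5<6. \tag{2}$$

### Necessity

The first inequality is from [BC1]. The second and fourth are ordinary packing obstructions [Gr, MP]. For $k\le3$ the third follows from the second, so assume $k\ge4$.

We use a theorem of Biran and Cornea [BC2, §1.1]. Fix distinct points $P,Q,R\in T$, paths joining them, and a generic compatible $J$. Let $n_{PQR}$ be the signed count of Maslov index $4$ discs whose boundary passes through $P,Q,R$ in this order. Let $n_P$ be the signed count of crossings of the path $QR$ by boundaries of Maslov index $2$ discs through $P$. Define $n_Q$ and $n_R$ likewise. Then
$$4n_{PQR}+n_P^2+n_Q^2+n_R^2-2n_Pn_Q-2n_Qn_R-2n_Rn_P=\Delta,$$
where the discriminant $\Delta$ is independent of all choices. For the Clifford torus, $\Delta=-3$ [BC2].

If $n_P$ is even and $n_{PQR}=0$, then
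$$-3=(n_P+n_Q-n_R)^2-4n_Pn_Q$$
is a square modulo $8$, which is impossible. So **if $n_P$ is even, there is a Maslov index $4$ disc through $P,Q,R$.**

Now take a packing with centres $p_1,\dots,p_4$, and put $P=p_1$. Join $p_2,p_3,p_4$ by three paths forming a contractible loop that avoids $P$. Each disc boundary crosses this loop an even number of times. So the three corresponding numbers $n_P$ have even sum, and at least one of them is even. Hence, for generic $J$, there is a Maslov index $4$ disc through $p_1,p_j,p_l$ for some $2\le j<l\le4$. Its area is $2$.

Choose a compatible $J_\infty$ that is standard on concentric balls of capacities $a_i''\in(a_i,a_i')$, and let generic structures converge to it. By Gromov compactness, there is a connected union of $J_\infty$-holomorphic discs and spheres, of total area $2$, through $p_1,p_j,p_l$ for some such $j,l$.

In the $i$-th ball, for $i\in\{1,j,l\}$, this curve and its reflection in $\mathbb R^2$ form an analytic curve through the origin. By Lelong's inequality, the original curve has area at least $a_i''/2$ there (compare [BC1, §6.8]). Therefore
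$$a_1+a_3+a_4\le a_1+a_j+a_l<4 .$$

### Sufficiency

By adding tiny balls we may assume $k=5$. Take $L=T$ and $\xi=e^{2\pi i/3}$. Choose $u_1=1$, $u_2=\xi$, and distinct unit complex numbers $u_3,u_4,u_5$ close to $\xi^2$. Put $p_i=[u_i:u_i^{-1}:1]$. We use the curves
$$Q=\{xy=z^2\},\qquad m_i=\{x=u_i^2y\},\qquad \ell_{ij}=\{x+u_iu_jy=(u_i+u_j)z\}.$$

The conic $Q$ contains all five points, and $m_i$ contains only $p_i$. Each of these curves is $\tau$-invariant and meets $T$ in a circle. For $x=e^{i\alpha}$, $y=e^{i\beta}$, $z=1$ and $u_i=e^{i\vartheta}$,
$$\frac{(xy-z^2)(x-u_i^2y)}{xyz}=-4u_i\sin\frac{\alpha+\beta}2\,\sin\Big(\frac{\alpha-\beta}2-\vartheta\Big).$$
By (a), $Q+m_i$ is balanced.

Two unit complex numbers are determined, up to order, by their sum if it is nonzero. Hence $\ell_{ij}\cap T=\{p_i,p_j\}$. The intersections are transverse, because $u_i,u_j$ are linearly independent over $\mathbb R$. So the proper transform of $\ell_{ij}$ misses $\tilde L$.

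For $j=3,4,5$ put $\Delta_j=\ell_{12}+\ell_{1j}+\ell_{2j}$. When $u_j=\xi^2$, its equation is $x^3+y^3+z^3-3xyz=0$, and (c) applies with $G=\{[\xi^l:\xi^{-l}:1]\}$. The periods of (1) are integers, so they remain zero when $u_j$ is close to $\xi^2$. By (b), $\Delta_j$ is balanced.

Each $\eta_i$ is $\tau$-anti-invariant, so it has equal integrals over the two pieces of a $\tau$-invariant component. The $\Theta_a$-areas of the pieces are therefore:

| curve | areas of its pieces |
|---|---|
| $E_i$ | $a_i/2$, twice |
| $Q$ | $3-\frac12\sum a_i$, twice |
| $m_i$ | $1-a_i/2$ and $2-a_i/2$ |
| $\ell_{ij}$ | $3-a_i-a_j$ |

All of these are positive by (2). Thus hypotheses 1, 2 and 4 of Proposition 3 hold for every convex combination
$$D=\sum_{j=3}^5t_j\Delta_j+\sum_{i=1}^5s_i(Q+m_i).$$
With $t=t_3+t_4+t_5$, the multiplicities of $D$ are
$$\mu_i=1+t+s_i\quad(i=1,2),\qquad \mu_j=1-t+2t_j+s_j\quad(j=3,4,5).$$
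The inequalities (2) persist when $a$ is multiplied by $1+\varepsilon$. So, for hypothesis 3, it suffices to achieve $\mu_i\ge a_i$ for every $a$ satisfying (2).

If $a_2\le1$, take $D=Q+m_1$. Its multiplicities are $(2,1,1,1,1)$.

If $a_2>1$, let $(\lambda_3,\lambda_4,\lambda_5)$ be a probability vector and take
$$s_1=a_1-a_2,\quad s_2=0,\quad s_j=\lambda_j(2-a_1),\quad t_j=\lambda_j(a_2-1).$$
These weights are nonnegative and sum to $1$. They give
$$\mu_1=a_1,\qquad\mu_2=a_2,\qquad\mu_j=2-a_2+\lambda_j(2a_2-a_1).$$
A suitable $\lambda$ exists provided
$$\sum_{j=3}^5\max(a_j+a_2-2,\,0)\le2a_2-a_1 .$$
According as $0$, $1$, $2$ or $3$ terms are positive, this reads
$$a_1\le2a_2,\qquad a_1+a_3\le2+a_2,\qquad a_1+a_3+a_4\le4,\qquad \sum a_i\le6 .$$
Each follows from (2), together with $a_2>1$ and $a_3\le a_2$. ∎

## 5. Proof of Theorem C

After rescaling, we assume that $a_j<8/7$ and $a_j+\sum_i a_i<9$ for all $j$. Consider the cubic
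$$f=x^3+y^3+z^3-xy^2-yz^2-zx^2 .$$
In the coordinates $A=x/y$, $B=y/z$, $C=z/x$, which satisfy $ABC=1$,
$$g=\frac f{xyz}=\frac AC+\frac BA+\frac CB-A-B-C .$$

**The zeros on $T$.** For three unit complex numbers with product $1$, the second elementary symmetric function is the conjugate of their sum. So $g$ vanishes at a point of $T$ exactly when $(A/C,B/A,C/B)$ is a permutation of $(A,B,C)$.

- The permutation $(C,A,B)$ gives the subgroup $G=\{(\zeta^2,\zeta^4,\zeta):\zeta^7=1\}$.
- The permutation $(B,C,A)$ gives $A^2=B^2=C^2=1$.
- If the permutation has a fixed point, then by cyclic symmetry we may assume $C=1$. Then $\{A^{-2},A\}=\{A^{-1},1\}$, so again $A^2=B^2=1$.

Thus the zeros are the seven points of $G$ and the three points of order two.

**Local behaviour.** Near each zero, multiply $A,B,C$ by $e^{i\alpha},e^{i\beta},e^{i\gamma}$, where $\alpha+\beta+\gamma=0$.

*At the identity*, $g=-(\alpha^2+\beta^2+\gamma^2)+O(3)$. So $f$ has a node with non-real tangent directions. Its tangent lines are $x+\xi^{\pm1}y+\xi^{\mp1}z=0$. Each contains a point of order three of $T$, where $f\ne0$, so neither is a component. A reducible cubic would contain one of the tangent lines at its node. Hence $f$ is irreducible.

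*At the other points of $G$*, the linear term of $g$ is
$$i\big[A(\beta-2\alpha)+B(\gamma-2\beta)+C(\alpha-2\gamma)\big].$$
The three real coefficients sum to zero, and they vanish together only when $\alpha=\beta=\gamma=0$. The numbers $A,B,C$ are distinct points of a circle, so they are affinely independent. Hence the cubic meets $T$ transversely at these points.

*At $q=(1,-1,-1)$*, the linear term of $g$ is $4i\gamma$. On $\gamma=0$ we have
$$g=1-e^{i\alpha}+e^{-i\alpha}-e^{-2i\alpha}=2\alpha^2+O(\alpha^3).$$
So, for large $K$, the function $b=\operatorname{Re}g+K(\operatorname{Im}g)^2$ has a nondegenerate local minimum $0$ on $T$ at $q$. In particular, $g$ has winding number $0$ around $q$.

Since $dg(q)\neq0$, there is a Hamiltonian vector field $V$, supported in a small ball about $q$, with $dg(V)=1$ at $q$. Then $db(V)>0$ near $q$. Flowing $T$ for a short positive time therefore removes this intersection and creates no others. The other two points of order two behave in the same way, by cyclic symmetry.

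**The divisor.** Let $p_1,\dots,p_7$ be the points of $G$. Let $N_j$ be the translate of $\{f=0\}$ with its node at $p_j$, and put $D=\frac17\sum N_j$. Then $\operatorname{mult}_{p_i}D=8/7$, and all periods of (1) vanish by (c).

Outside $G$, the divisor meets $T$ in $21$ points, each lying on exactly one $N_j$. Remove them by the local isotopies above, and call the resulting torus $L$. Loops avoiding the supports of these isotopies generate $H_1(L\setminus G)$, so the periods still vanish.

The proper transforms of the $N_j$ are smooth rational curves disjoint from $\tilde L$. By (b), $D$ is balanced. The $\Theta_a$-area of the proper transform of $N_j$ is $9-a_j-\sum_i a_i>0$. Proposition 3 now applies. ∎

Letting $a_7\to0$ gives the lower bound for $k=6$ in the table.

## 6. Divisors that are real along a Lagrangian

We need a relative form of Biran's disc bundle decomposition [Bi3].

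Let $(M^{2n},\omega)$ be closed. Suppose it carries a Hermitian line bundle whose unit circle bundle has a connection form $\alpha$ with $d\alpha=\omega$ and $\alpha(\partial_\varphi)=-1/2\pi$, where $\varphi$ is the fibre angle. Let $L$ be a closed Lagrangian with a horizontal unit section $e$ over it.

Our example is $\mathcal O(n+1)\to\mathbb{CP}^n$ with $L=T^n$. Here $(s/|s|)^*\alpha=-d^c\log|s|^2$ for holomorphic sections $s$. By the computation leading to (1), we can take for $e$ the normalized section $z_0\cdots z_n$.

**Lemma 4.** Let $s$ be a section vanishing transversely along a symplectic submanifold $D$, with $ds$ preserving the orientation of the symplectic normal planes. Suppose that $s=ge$ on $L$, where $g$ is real and has $0$ as a regular value. Let $Y$ be the unit circle bundle over $D$. Then there is a symplectic embedding
$$\Phi:\big(Y\times(0,1),\,d(u\alpha)\big)\to M,\qquad \Phi^{-1}(L)=\big(\pm e(L\cap D)\big)\times(0,1),$$
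where $u$ is the coordinate on $(0,1)$.

*Proof.* Let $\hat M$ be the oriented real blow-up of $M$ along $D$. The section $s/|s|$ extends smoothly to $\hat M$ and identifies $\partial\hat M$ with $Y$. Put $\lambda=(s/|s|)^*\alpha$. Then $d\lambda=\omega$ and $\lambda|_Y=\alpha$. The closure $\hat L$ of $L\setminus D$ is a submanifold with boundary $\pm e(L\cap D)$, and $\lambda$ vanishes on it.

On the interior, define $Z$ by $\iota_Z\omega=\lambda$. This field is tangent to $\hat L$. In a local unitary frame write $s=re^{i\varphi}$. Near $Y$,
$$\omega^n=b\,r\,dr\wedge d\varphi\wedge\omega_D^{n-1}$$
with $b$ smooth and positive. The identity $\iota_Z\omega^n=n\lambda\wedge\omega^{n-1}$ shows that $V=-rZ$ extends smoothly to $\hat M$, with $dr(V)=n/(2\pi b)>0$ on $Y$.

The flow of $V$ therefore embeds $Y\times[0,\infty)$ in $\hat M$. We have $\lambda(V)=0$ and $\mathcal L_V\lambda=-r\lambda$. So $\lambda$ pulls back to $u\alpha$, where $u=\exp(-\int_0^tr\,dt')$.

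Every trajectory leaves a collar $\{r<r_0\}$ and never returns. Hence $u$ decreases from $1$ to $0$, and we may use it as a coordinate in place of $t>0$. Finally, $V$ is tangent to $\hat L$, so a trajectory meets $\hat L$ exactly when it starts on $\partial\hat L$. ∎

**Lemma 5.** Let $m\ge1$, and let $\kappa$ be slightly less than $(m+2)^2$. The cubic
$$C_m=\{(x+y+mz)(yz+zx+mxy)=\kappa xyz\}$$
is smooth. It meets $T$ in a single circle $\gamma$, which does not separate $C_m$.

*Proof.* On $(\mathbb C^*)^2$ the equation is $(m+x+y)(m+x^{-1}+y^{-1})=\kappa$. The left side has finitely many critical values, so we may assume that $\kappa$ is not one of them. The cubic meets each coordinate line in three distinct points, so it is smooth there too.

On $T$ the left side is $|m+x+y|^2$, which has a unique, nondegenerate maximum $(m+2)^2$. Thus $\gamma$ is one small circle, cut out transversely.

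The map $\tau$ extends to an antiholomorphic involution of $C_m$ that exchanges the two local sides of $\gamma$. If $\gamma$ separated $C_m$, the two parts would be diffeomorphic. This is impossible in genus one. ∎

We will also use the following form of Moser's theorem.

**(M)** If $\gamma$ is a nonseparating circle in a closed connected surface, then any two area forms with the same total area are related by a diffeomorphism preserving $\gamma$.

Indeed, since $[\gamma]\ne0$, a primitive of their difference can be corrected by a closed form so that it vanishes on $\gamma$.

## 7. Proof of Theorem B

The next proposition is an equivariant version of Biran's packing argument for ruled surfaces [Bi1, Bi2]; compare [Ri].

**Proposition 6.** Let $(S,\omega)$ be a symplectic $S^2$-bundle over the 2-torus, with an anti-symplectic involution $c$. Let $\Sigma$ be a $c$-invariant union of two disjoint symplectic sections, and let $L_0$ be a component of $\operatorname{Fix}(c)\setminus\Sigma$. Suppose that each $a_i>0$ is less than the fibre area, and that $\sum a_i^2<\int_S\omega^2$. Then $a$ packs $(S\setminus\Sigma,\operatorname{Fix}(c)\setminus\Sigma)$ with all centres in $L_0$.

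*Proof.* Choose distinct points $p_i\in L_0$ and equivariant Darboux charts at them. Consider the $\omega$-tame structures $J$ for which $c$ is antiholomorphic, $\Sigma$ is holomorphic, and the charts are holomorphic on fixed small balls. Such structures exist, by the usual construction from a $c$-invariant metric.

Form the blow-up $X$ as in §2. Let $F$ be the fibre class and $K$ the canonical class, and put $d(A)=(A^2-K\cdot A)/2$. We identify homology with cohomology.

*Step 1: genericity.* For generic such $J$ and generic marked points in $X\setminus\Sigma$, the following holds. If an irreducible $J$-curve $B\not\subset\Sigma$ contains $m\ge0$ marked points, then
$$m\le d(B)-\delta(B). \tag{3}$$
Here $\delta(B)\ge0$ is the defect in the adjunction formula, which vanishes exactly when $B$ is embedded.

This is the standard transversality argument for simple curves [MS], in its equivariant form [We]. The inequality holds for the $E_i$. Every other $B$ meets the open set on which $J$ may be varied. If $c(B)\ne B$, we perturb near an injective point outside $c(B)$ and extend the perturbation by symmetry. This gives regular moduli spaces of dimension $2(d(B)-\delta(B))$. If $c(B)=B$, we perturb near a conjugate pair of injective points. This gives regular moduli spaces of invariant curves, of dimension $d(B)-\delta(B)$. In both cases each marked point imposes two conditions, which proves (3).

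*Step 2: a cone of positive classes.* Let $\mathcal C$ be the open cone of classes that have positive square and are positive on every $E_i$, every $F-E_i$, and both sections. By hypothesis, $[\Theta_a]\in\mathcal C$.

We claim that classes in $\mathcal C$ are positive on every irreducible $J$-curve $B$. Since $b_2^+(X)=1$, this follows from the light cone lemma when $B^2\ge0$. If $B^2<0$ and $B\not\subset\Sigma$, then (3) and adjunction show that $B$ is an embedded sphere with $B^2=K\cdot B=-1$. The base is aspherical, so $[B]$ lies in the span of $F$ and the $E_i$. Hence $[B]$ is $E_i$ or $F-E_i$, which proves the claim.

*Step 3: embedded curves.* Let $A$ be an integral class with $A,\,A-K\in\mathcal C$. Then $d(A)>0$, and $K-A$ has negative symplectic area. By Taubes' theorem and the Li–Liu wall-crossing formula [LL] (see also [MO]), the Gromov invariant of $A$ is $\pm(1+A\cdot F)\ne0$. So there is a $J$-holomorphic cycle in class $A$ through $d(A)$ generic points.

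Let $B_1,\dots,B_r$ be its distinct components that contain marked points. By (3) and Step 2, $B_j^2\ge0$. Put $B=\sum B_j$ and write $A=B+R$, with $R$ effective. Positivity of intersections gives $B_i\cdot B_j\ge0$ and $B\cdot R\ge0$. By (3),
$$d(A)\le\sum_j d(B_j)=d(A)-\tfrac12(A-K+B)\cdot R-\sum_{i<j}B_i\cdot B_j .$$
By Step 2, this forces $R=0$ and $B_i\cdot B_j=0$ for $i\neq j$. Since $A^2>0$, the light cone lemma gives $r=1$. Then (3) shows that $B_1$ is embedded.

*Step 4: inflation.* The tame inflation lemma [CPP, Lemma 1.1] states the following. If a symplectic form $\Omega$ tames $J$, and $B$ is an embedded $J$-curve with $B^2\ge0$, then $[\Omega]+t[B]$ contains a $J$-taming symplectic form for every $t\ge0$.

Let $\mathcal K$ be the open convex cone of classes of $J$-taming symplectic forms. Every rational class in $\mathcal C$ has a multiple to which Step 3 applies, so it lies in $\overline{\mathcal K}$. As $\mathcal C$ is open, it follows that $\mathcal C\subset\mathcal K$. Thus some form $\Theta_a+d\sigma$ tames $J$.

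*Step 5: symmetrization.* If $\Omega$ tames $J$, then so does $-c^*\Omega$. Also $c^*\Theta_a=-\Theta_a$. So we may replace $\sigma$ by $\frac12(\sigma-c^*\sigma)$, which vanishes on the fixed set. Hence $a$ is tame.

Apply Lemma 2, and antisymmetrize $\sigma'$ in the same way. This does not change $\omega'$ on the balls $U_i$. The forms $\omega_s=\omega+s\,d\sigma'$ tame $J$, so $\Sigma$ is symplectic for each of them.

Choose a smooth family of functions $k_s$ that vanish on $\Sigma$ and satisfy $dk_s=\sigma'$ on the $\omega_s$-orthogonal complement of $T\Sigma$. By averaging, we may assume $c^*k_s=-k_s$. The Moser field defined by $\iota_{V_s}\omega_s=dk_s-\sigma'$ is then $c$-invariant and tangent to $\Sigma$. Its flow preserves $\Sigma$, $\operatorname{Fix}(c)$ and $L_0$. Pulling back the $U_i$ gives the required packing. ∎

**Proof of Theorem B.** Necessity is the volume constraint. For sufficiency, the rescaled hypotheses are $a_i<1$ and $\sum a_i^2<9$.

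Apply Lemma 4 to the cubic $C=C_1$ of Lemma 5, which has area $9$. By (M), we may identify $(C,\omega,\gamma)$ with $(\mathbb R^2/\mathbb Z^2,\,9\,ds\wedge dt,\,\{s=0\})$. Put $\bar c(s,t)=(-s,t)$.

Pull back $(Y,\alpha)$ by $\bar c$, and reverse both the circle action and the sign of the connection form. The resulting bundle has the same curvature as $Y$. It has the same holonomy along $\gamma$, since both holonomies are trivial. It also has the same holonomy along $\{t=0\}$, since $\bar c$ reverses that circle. The two bundles with connection are therefore isomorphic. In other words, $\bar c$ lifts to a map $c:Y\to Y$ that reverses the circle action and satisfies $c^*\alpha=-\alpha$.

After composing with a rotation, we may assume that $c$ fixes a point of $e(\gamma)$. It then fixes the horizontal circles $\pm e(\gamma)$ pointwise. Moreover $c^2$ covers the identity, preserves the connection and has a fixed point, so $c^2=\mathrm{id}$.

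Let $S$ be obtained from $(Y\times[\varepsilon,1],d(u\alpha))$ by symplectic cutting at both ends. It is an $S^2$-bundle over $C$ with fibre area $1-\varepsilon$ and $\int_S\omega^2=9(1-\varepsilon^2)$. The map $c\times\mathrm{id}$ induces an anti-symplectic involution of $S$. The two ends give invariant symplectic sections whose complement is $Y\times(\varepsilon,1)$.

For small $\varepsilon$, Proposition 6 applies with $L_0=e(\gamma)\times(\varepsilon,1)$. Each ball meets $\operatorname{Fix}(c)$ exactly in its real part. That part is connected, so it lies in $L_0$. Inside $Y\times(\varepsilon,1)$ we have
$$L_0\subset\Phi^{-1}(T)\subset\operatorname{Fix}(c).$$
Composing with $\Phi$ therefore gives a relative packing of $(\mathbb{CP}^2,T)$. ∎

## 8. Proof of Theorem D

After rescaling, we must pack $N=(n+1)^n$ balls of any capacity less than $1$. We pack a curve by discs and then raise the dimension one step at a time. For ordinary packings, this use of disc bundles is due to Opshtein [Op].

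**Raising the dimension.** In the situation of Lemma 4, take a relative ball $B^{2l}(a)$ in $(D,L\cap D)$, with $a<1$. Trivialize $Y$ over it so that $\alpha=d\theta+d^c|z|^2$ with $\theta\in\mathbb R/\mathbb Z$, and so that $e$ is $\{\theta=0\}$ over the real part.

With $z'=\sqrt u\,z$ we have $u\alpha=u\,d\theta+d^c|z'|^2$. So $\Phi$ embeds the standard domain
$$W=\{|z'|^2<au,\ 0<u<1,\ |\theta|<\tfrac12\},$$
and the preimage of $L$ is $\{z'\in\mathbb R^l,\ \theta=0\}$.

For each small $\varepsilon>0$ there is a symplectic embedding $w\mapsto(u,\theta)$ of $B^2(1-\varepsilon)$ into $(0,1)\times(-\frac12,\frac12)$ such that
$$u>1-\varepsilon-|w|^2,\qquad \theta=0\iff w\in\mathbb R .$$
This is the planar construction of [Sch, Lemma 3.1.5], also used in [Bu]. Choose nested rounded rectangles, symmetric in $\theta$ and circular near their common centre, so that the one of area $R$ lies in $\{u>1-\varepsilon-R\}$. Use action–angle coordinates for this family, with the angle measured from the axis of symmetry.

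If $|z'|^2+|w|^2<a(1-\varepsilon)$, then $|z'|^2<au$. So $W$ contains a relative ball $B^{2l+2}(a(1-\varepsilon))$. Disjoint balls in $D$ give disjoint balls in $M$.

**A flag of submanifolds.** Take $\kappa$ slightly less than $(n+1)^2$, and put
$$g_1=\Big(\sum_{l=0}^n z_l\Big)\Big(\sum_{l=0}^n z_l^{-1}\Big)-\kappa,\qquad g_j=i\Big(\frac{z_{j+1}}{z_0}-\frac{z_0}{z_{j+1}}\Big)\quad(2\le j\le n-1).$$
The $g_j$ are real on $T^n$, and $s_j=g_j\,z_0\cdots z_n$ are holomorphic sections of $\mathcal O(n+1)$.

On $T^n$, the equations $g_1=\dots=g_l=0$ transversely cut out a small sphere of dimension $n-l$. Hence $T^n$ has a compact neighbourhood $U$ on which every $(s_1,\dots,s_l)$ is transverse to zero.

For $l=n-1$ the sphere is the circle $\gamma$ of Lemma 5, on the cubic $C_{n-1}$ in the plane $z_3=\dots=z_n=z_0$. Fix a loop in $C_{n-1}\cap(\mathbb C^*)^n$ that crosses $\gamma$ exactly once. The section $(s_1,\dots,s_{n-1})$ is also transverse to zero along this loop.

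By Bertini's theorem, there are arbitrarily small holomorphic sections $h_j$ such that every $(s_1+h_1,\dots,s_l+h_l)$ is transverse to zero. Let $\chi$ be a cut-off supported in the interior of $U$ and equal to $1$ near $T^n$. Put
$$s_j^t=s_j+(1-t\chi)h_j,\qquad 0\le t\le1 .$$
Outside $\operatorname{supp}\chi$ these sections equal $s_j+h_j$, and on $U$ they are $C^1$-close to $s_j$. So for all $t$ they transversely cut out a flag of symplectic submanifolds, with the orientations required in Lemma 4.

Let $\mathbb{CP}^n=M_0\supset M_1\supset\dots\supset M_{n-1}$ be the flag for $t=1$. Since $s_j^1=s_j$ near $T^n$, Lemma 4 applies to each pair $(M_l,\,T^n\cap M_l)$ with divisor $M_{l+1}$.

**Packing the curve.** The surface $M_{n-1}$ is isotopic to a smooth complete intersection, so it is connected and has area $N$. It meets $T^n$ in $\gamma$. For small $h_j$ the chosen loop persists, so $\gamma$ does not separate $M_{n-1}$.

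Given $a<1$, choose $N$ disjoint closed discs in $M_{n-1}$, each meeting $\gamma$ in a diameter. Choose an area form of total area $N$ that makes each of them a standard disc of area $a$. By (M), we obtain $N$ disjoint relative discs of area $a$ in $(M_{n-1},\omega,\gamma)$.

Raising the dimension $n-1$ times gives $N$ disjoint relative balls of capacity $a(1-\varepsilon)^{n-1}$ in $(\mathbb{CP}^n,T^n)$. This capacity can be made arbitrarily close to $1$. ∎
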